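\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\sH}{\mathsf H}
\newcommand{\sh}{\mathsf h}
\newcommand{\sR}{\mathsf R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sk}{\mathsf k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

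\begin{document}

\title[Aharonov--Bohm tunneling between non-radial wells]
{Aharonov--Bohm tunneling between non-radial wells,\\ for all values of the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Schr\"odinger operator in the plane with two symmetric non-degenerate wells and an Aharonov--Bohm pole at the bottom of each. We obtain the semi-classical splitting of its two lowest eigenvalues without assuming that the wells are radial, and uniformly in the flux. The flux multiplies the splitting by a negative power of $h$. The exponent is determined by an anisotropic Aharonov--Bohm oscillator, and it agrees with the known radial exponent only when the Hessian is isotropic. Near half-integer flux there is a transition governed by the cubic part of the potential. For radial wells we also compute the gap between the second and third eigenvalues, and find that they never cross.
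\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

When $V$ has two symmetric non-degenerate wells, the two lowest eigenvalues of $-h^2\Delta+V$ are separated by a gap of exponential order $\ee^{-S/h}$, where $S$ is the Agmon distance between the wells \cite{HSj,Si2}. If the wells are joined by a single non-degenerate minimal geodesic, the gap is equivalent to $Ah^{1/2}\ee^{-S/h}$, whatever the shape of the wells \cite{HSj}.

With a magnetic field, the shape matters much more. Radial wells in a uniform field were treated in \cite{FSW,HK2,Mo}, while for some non-radial wells the tunneling vanishes \cite{B+}. Purely magnetic wells are studied in \cite{FGMR}. A vector potential with no field still acts through its circulations \cite{AB}. Its effect on bound states is analyzed in \cite{H1}, and the interference that it creates between two geodesics in \cite{BHR}.

The closest earlier work is that of Helffer and Kachmar \cite{HK}, who put an Aharonov--Bohm pole of flux $\alpha$ at the center of each of two compactly supported \emph{radial} wells. With $\nu=\dist(\alpha/h,\Z)$, their main result \cite[Thm.~1.2]{HK} is
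\begin{equation}\label{eq:HK}
\lambda_2-\lambda_1=(C+o(1))\,h^{\frac12-\nu}\ee^{-S/h}\qquad\text{uniformly for }\nu\leq\delta_0<\tfrac12 .
\end{equation}
They treat $\nu=\frac12$ separately. There they show that $\lambda_3-\lambda_2=o(\ee^{-S/h})$ and leave open whether these two eigenvalues can coincide. An extension to wells that are radial near their minima is indicated in \cite[Rem.~5.4]{HK}. The proofs go through an ordinary differential equation, for which a model eigenfunction is matched with a WKB solution as in Martinez--Rouleux \cite{MR}. The recent works \cite{GMR,HKN} on singular wells are also one dimensional.

We consider arbitrary smooth non-degenerate wells and all values of the flux. Two difficulties appear. The model operator at the bottom of a well is no longer explicit, and its ground state is complex valued, so its amplitude at infinity could vanish. Moreover, the matching has to be done for a partial differential equation. We solve the first problem by a folding argument and the second by the maximum principle.

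\subsection{The Aharonov--Bohm Hamiltonian}

Let $x_\ell=(-L/2,0)$ and $x_r=(L/2,0)$. Let $\theta_\ell,\theta_r$ be the polar angles around these points, and put $\Theta=\theta_\ell+\theta_r$. Throughout the paper we assume the following.
\begin{enumerate}[--]
\item $V\in C^\infty(\R^2)$, $V\geq0$ and $\liminf_{|x|\to\infty}V>0$.
\item $V$ vanishes exactly at $x_\ell$ and $x_r$, and these minima are non-degenerate.
\item $V\circ\Psi=V$, where $\Psi$ is either $x\mapsto-x$ or $(x_1,x_2)\mapsto(-x_1,x_2)$.
\end{enumerate}
We study the Friedrichs extension of $(-\ii h\nabla-\alpha\nabla\Theta)^2+V$ from $C_c^\infty(\R^2\setminus\{x_\ell,x_r\})$. Multiplying by $\ee^{\ii m\Theta}$, $m\in\Z$, and conjugating if necessary, we reduce it to
\begin{equation}\label{eq:H}
\sH=-h^2\nabla_\nu^2+V,\qquad \nabla_\nu=\nabla+\ii\nu\nabla\Theta,\qquad \nu=\dist(\alpha/h,\Z)\in[0,\tfrac12].
\end{equation}
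Its min-max eigenvalues are denoted by $\lambda_j=\lambda_j(h,\nu)$, and
\[\Delta_0(h)=\lambda_2(h,0)-\lambda_1(h,0)\]
is the flux-free splitting. All limits are taken as $h\to0$, and $\nu$ may depend on $h$ in any way. In particular, $\alpha$ may be fixed with no restriction on $h$.

\subsection{Single potential well}

We write
\[V(x_\ell+y)=|\Omega y|^2+V_3(y)+\cO(|y|^4),\]
where $\Omega$ is symmetric with eigenvalues $0<\omega_1\leq\omega_2$, and $V_3$ is a cubic form. With $\theta$ the polar angle of $y$, the model operator is the Friedrichs extension
\[\sh_\nu=-(\nabla+\ii\nu\nabla\theta)^2+|\Omega y|^2\qquad(0\leq\nu\leq1).\]
Let $E(\nu)$ be its lowest eigenvalue on even functions, and put
\[\eps(\nu)=E(\nu)-E(0),\qquad D(\nu)=E(1-\nu)-E(\nu).\]
For $\nu\leq\frac12$, $E(\nu)$ will turn out to be the ground state energy of $\sh_\nu$.

\begin{theorem}\label{thm:model}
Let $0\leq\nu<1$.
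\begin{enumerate}[\rm i)]
\item On even functions, $E(\nu)$ is simple. It has a normalized eigenfunction $u_\nu$ with no zero in $\R^2\setminus\{0\}$, which is positive at every eigenvector of $\Omega$.
\item The function $\eps$ is continuous and strictly increasing on $[0,1]$, with $\eps(1)=2\omega_1$, and
\begin{equation}\label{eq:eps}
2\omega_1\nu\leq\eps(\nu)\leq(\omega_1+\omega_2)\nu .
\end{equation}
The first inequality is strict if $\omega_1<\omega_2$ and $\nu>0$.
\item If $\Omega\xi=\omega\xi$ and $\xi\neq0$, the limit
\[B_\nu(\xi)=\lim_{s\to+\infty}s^{-\eps(\nu)/(2\omega)}\,\frac{u_\nu(s\xi)}{u_0(s\xi)}\]
exists, is positive, and is continuous in $\nu$.
\end{enumerate}
\end{theorem}

If $\Omega=\omega I$, separation of variables gives the eigenvalues $2\omega(1+|m+\nu|+2k)$ with $m\in\Z$, $k\geq0$, and
\begin{equation}\label{eq:iso}
\eps(\nu)=2\omega\nu,\qquad B_\nu(\xi)=\omega^{\nu/2}\,\Gamma(1+\nu)^{-1/2}|\xi|^\nu .
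\end{equation}

\subsection{Double potential wells and tunneling}

Let $d_\ell,d_r$ be the distances to $x_\ell,x_r$ in the Agmon metric $V\dd x^2$, and let $S=d_\ell(x_r)$. We parametrize a minimal geodesic $\gamma$ from $x_\ell$ to $x_r$ by $\R$, so that $|\dot\gamma|=2\sqrt{V(\gamma)}$ and $d_\ell(\gamma(0))=S/2$. There is then an eigenvector $\xi=\xi(\gamma)\neq0$ of $\Omega$, with eigenvalue $\omega=\omega(\gamma)$, such that
\begin{equation}\label{eq:xi}
\gamma(s)-x_\ell=\ee^{2\omega s}(\xi+o(1))\qquad(s\to-\infty)
\end{equation}
(see Subsection~\ref{ss:flow}). We call $\gamma$ \emph{slow} if $\omega(\gamma)=\omega_1$, which is automatic when $\omega_1=\omega_2$. We call it \emph{non-degenerate} if the second derivative $\partial_n^2(d_\ell+d_r)$ normal to $\gamma$ is positive at $\gamma(0)$.

When the minimal geodesic is unique, we measure $\theta$ from the direction of $\xi$ and put
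\begin{equation}\label{eq:q}
q=\int_{\R^2}V_3(y)\,\ee^{\ii\theta}u_{1/2}(y)^2\,\dd y .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that there is exactly one minimal geodesic, and that it is slow or non-degenerate. Let
\[\kappa(\nu)=\frac{\eps(\nu)}{2\omega},\qquad \tau=B_\nu(\xi)^2\,h^{-\kappa(\nu)}\,\Delta_0(h).\]
\begin{enumerate}[\rm i)]
\item If $(\frac12-\nu)/\sqrt h\to+\infty$, then $\lambda_2-\lambda_1=(1+o(1))\,\tau$.
\item If $q\neq0$, then, uniformly for $\nu\in[0,\frac12]$,
\[\lambda_2-\lambda_1=\Bigl(1-\frac{2\sqrt h\,\re q}{\sqrt{D(\nu)^2+4h|q|^2}}+o(1)\Bigr)\tau .\]
\item If $(\frac12-\nu)\ln h\to0$, then, for any value of $q$, the eigenvalues $\lambda_1,\dots,\lambda_4$ are within $o(\tau)$ of the eigenvalues of the two matrices
\[\diag(\mu_1,\mu_2)\pm\tfrac12\tau\,bb^T .\]
Here $\mu_1,\mu_2$ are the single well eigenvalues of Section~\ref{sec:sw}, and $b\in\R^2$ is defined in \eqref{eq:b} and satisfies $|b|^2=2$. In particular,
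\[(\lambda_2-\lambda_1)+(\lambda_4-\lambda_3)=(2+o(1))\,\tau .\]
\end{enumerate}
\end{theorem}

\begin{remark}~
\begin{enumerate}[i)]
\item In the non-degenerate case, $\tau$ is equivalent to $A(\gamma)B_\nu(\xi)^2h^{\frac12-\kappa(\nu)}\ee^{-S/h}$, with $A(\gamma)>0$ given by \eqref{eq:A}. For $\omega_1=\omega_2$ we have $\kappa(\nu)=\nu$, as in \eqref{eq:HK}. For $\omega_1<\omega_2$ and $\nu>0$, Theorem~\ref{thm:model} gives $\nu<\kappa(\nu)<1$ if $\gamma$ is slow, and $0<\kappa(\nu)<\nu$ otherwise. So the exponent in \eqref{eq:HK} is correct only for an isotropic Hessian.
\item The condition $q\neq0$ is generic (Remark~\ref{rem:q}), and $D(\nu)$ is comparable with $\frac12-\nu$. Hence the range in Theorem~\ref{thm:main} i) cannot be enlarged when $\re q\neq0$.
\end{enumerate}
\end{remark}

Several geodesics interfere. For a minimal geodesic $\gamma$, let $\gamma^*(s)=\Psi\gamma(-s)$, which is again a minimal geodesic, and let $\varphi(\gamma)$ be the total increment of $\Theta$ along $\gamma$.

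\begin{theorem}\label{thm:several}
Suppose that $(\frac12-\nu)/\sqrt h\to+\infty$.
\begin{enumerate}[\rm i)]
\item If there are finitely many minimal geodesics, all non-degenerate, then
\[\lambda_2-\lambda_1=\Bigl|\sum_\gamma\tau_\gamma\,\ee^{\ii\nu\varphi(\gamma)}\Bigr|+o\Bigl(\sum_\gamma\tau_\gamma\Bigr),\]
where
\[\tau_\gamma=A(\gamma)B_\nu(\xi(\gamma))B_\nu(\xi(\gamma^*))\,h^{\frac12-\frac{\eps(\nu)}{4\omega(\gamma)}-\frac{\eps(\nu)}{4\omega(\gamma^*)}}\,\ee^{-S/h}.\]
\item With no assumption on the geodesics, $\lambda_2-\lambda_1=\cO(h^{-\eps(\nu)/(2\omega_1)}\Delta_0)$. If the minimal geodesic is unique and $\nu\leq\delta_0<\frac12$, then also $\lambda_2-\lambda_1\geq c\,h^{-\eps(\nu)/(2\omega_2)}\Delta_0$ for some $c>0$ and all small $h$.
\end{enumerate}
\end{theorem}

We finally return to the setting of \cite{HK}, in which $q=0$. Suppose that $v(|\cdot|)\in C_c^\infty(\R^2)$ is supported in a disc of radius $r_0<L/2$ centered at $0$, that its minimum is negative and attained only at $0$, and that $v''(0)>0$. Let
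\begin{equation}\label{eq:radial}
V(x)=v(|x-x_\ell|)+v(|x-x_r|)-v(0).
\end{equation}
Then $\omega=\sqrt{v''(0)/2}$ and $S=2\int_0^{L/2}\sqrt{v-v(0)}\,\dd r$. We put
\[\xi_0=\frac L2\exp\int_0^{L/2}\Bigl(\frac{\omega}{\sqrt{v(r)-v(0)}}-\frac1r\Bigr)\dd r,\qquad
C(\nu)=\frac{4\,\omega^{2+\nu}\,\xi_0^{2+2\nu}}{\Gamma(1+\nu)\,(\pi L/2)^{1/2}\,|v(0)|^{1/4}} .\]

\begin{theorem}\label{thm:radial}
Let $V$ be as in \eqref{eq:radial}, and let $T_\nu=C(\nu)h^{\frac12-\nu}\ee^{-S/h}$. Uniformly for $\nu\in[0,\frac12]$,
\begin{align*}
\lambda_2-\lambda_1&=(1+o(1))\,T_\nu,\\
\lambda_3-\lambda_2&=(1+o(1))\Bigl(\sqrt{4\omega^2h^2(1-2\nu)^2+T_\nu^2}-T_\nu+\frac{h\,T_\nu}{2L\sqrt{|v(0)|}}\Bigr).
\end{align*}
Thus $\lambda_1<\lambda_2<\lambda_3$ for all small $h$ and every flux. For $\nu=\frac12$, the four lowest eigenvalues are simple and
\[\lambda_3-\lambda_2=(1+o(1))\,\frac{C(\frac12)}{2L\sqrt{|v(0)|}}\,h\,\ee^{-S/h}.\]
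\end{theorem}

\begin{remark}~
\begin{enumerate}[i)]
\item Our $C(\nu)$ is $\frac12|v(0)|^{1/2}$ times the constant printed in \cite[Lemma~5.2]{HK}. The factor $\frac12$ comes from the angular normalization $(2\pi)^{-1/2}$. The power of $|v(0)|$ is forced by the scaling $(v,h)\mapsto(s^2v,sh)$.
\item Two exceptional situations are not fully resolved here. When a leading coefficient above vanishes (for instance if $q>0$ and $\nu=\frac12$), we only get an upper bound. For a unique geodesic that is degenerate and not slow, we get the integral formula \eqref{eq:Jint} and the bounds of Theorem~\ref{thm:several} ii), but no explicit equivalent.
\end{enumerate}
\end{remark}

\subsection{Organization}

Section~\ref{sec:model} deals with the model operator and proves Theorem~\ref{thm:model}. In Section~\ref{sec:sw} we follow the single well eigenfunctions from the scale $\sqrt h$ into the barrier. Section~\ref{sec:qm} reduces the problem to a finite matrix, whose entries are computed in Section~\ref{sec:int}. This gives Theorem~\ref{thm:main} i) and Theorem~\ref{thm:several}. Section~\ref{sec:half} treats the neighborhood of half-integer flux and completes the proofs of Theorems~\ref{thm:main} and \ref{thm:radial}.

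\section{Study of the model operator}\label{sec:model}

\subsection{Dependence on the flux}

We rotate the axes so that $\Omega=\diag(\omega_1,\omega_2)$. Then $E(0)=\omega_1+\omega_2$ and $u_0=\pi^{-1/2}(\omega_1\omega_2)^{1/4}\ee^{-\Omega y\cdot y/2}$.

To a function $u$ we attach $f=\ee^{\ii\nu\theta}u$, defined on the universal cover of $\R^2\setminus\{0\}$. This turns $\sh_\nu$ into $-\Delta+|\Omega y|^2$, and $u$ is even if and only if
\begin{equation}\label{eq:mono}
f(r,\theta+\pi)=\ee^{\ii\pi\nu}f(r,\theta).
\end{equation}
The form domain consists of all $u$ for which $|u|$, $|y||u|$ and $|\nabla f|$ are square integrable on $\R^2\setminus\{0\}$. To see this, truncate the modulus of $u$ and use a logarithmic cut-off at $0$. By Agmon estimates and elliptic regularity, the eigenfunctions and their derivatives decay exponentially at infinity, uniformly in $\nu$ for bounded eigenvalues.

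\begin{lemma}\label{lem:cont}
If $\nu\to\nu_*$, the eigenvalues of $\sh_\nu$ in each parity class converge to those of $\sh_{\nu_*}$. Along a subsequence, normalized eigenfunctions converge to eigenfunctions in $L^2(\R^2)$ and in $C^\infty(\R^2\setminus\{0\})$.
\end{lemma}

\begin{proof}
Trial functions in $C_c^\infty(\R^2\setminus\{0\})$ show that the eigenvalues are upper semi-continuous. Now take finitely many orthonormal eigenfunctions $u$ with bounded eigenvalues. By the diamagnetic inequality $|u|$ is bounded in $H^1(\R^2)$, and $|y|u$ is bounded in $L^2$. So no mass is lost at $0$ or at infinity. Elliptic regularity gives a subsequence converging in $C^\infty(\R^2\setminus\{0\})$, hence in $L^2$. The limits are orthonormal and have finite energy by Fatou's lemma, so they are eigenfunctions of $\sh_{\nu_*}$. This gives lower semi-continuity.
\end{proof}

\subsection{The even ground state}

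For annulus-like domains with a reflection symmetry, the simplicity of the ground state, its lack of zeros and the monotonicity in the flux are due to Helffer, Hoffmann-Ostenhof and Nadirashvili \cite{HHN}. We need in addition a bound on the argument, and we obtain all these facts by folding.

\begin{lemma}\label{lem:cone}
Let $0\leq\nu<1$ and $\varpi=\pi\nu/2$. On even functions $E(\nu)$ is simple. Its eigenfunction $u_\nu$ can be chosen so that $f_\nu=\ee^{\ii\nu\theta}u_\nu$ has no zero and
\begin{equation}\label{eq:cone}
k\varpi\leq\arg f_\nu\leq(k+1)\varpi\quad\text{for }\ \tfrac{k\pi}2\leq\theta\leq\tfrac{(k+1)\pi}2,\quad k\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
The anti-linear involution $u\mapsto\overline{u(y_1,-y_2)}$ commutes with $\sh_\nu$ and with parity. The multiplicity of $E(\nu)$ is therefore the real dimension of the space $\mathcal E$ of even ground states fixed by this involution.

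The even fixed elements of the form domain correspond, by restriction, to the functions $f$ of finite energy on the quadrant $0<\theta<\pi/2$ such that
\begin{equation}\label{eq:bc}
f\in\R\ \text{ on }\theta=0,\qquad f\in\ee^{\ii\varpi}\R\ \text{ on }\theta=\pi/2 .
\end{equation}
The elements of $\mathcal E$ minimize $\int|\nabla f|^2+|\Omega y|^2|f|^2$ under \eqref{eq:bc}, for a given $L^2$ norm.

Let $g$ be the continuous $\pi$-periodic function with $g(s)=s$ on $[0,\varpi]$ which is affine on $[\varpi,\pi]$. As $\varpi<\pi/2$, we have $|g'|\leq1$. So the map $\mathcal F(\varrho\ee^{\ii s})=\varrho\ee^{\ii g(s)}$ is $1$-Lipschitz on $\C$. It preserves the modulus and the conditions \eqref{eq:bc}. Consequently, if $f\neq0$ is a minimizer, so is $\tilde f=\mathcal F(f)$.

Extended by symmetry, $\tilde f$ satisfies \eqref{eq:cone} wherever it is non-zero. Hence
\[\re(\ee^{-\ii k\varpi}\tilde f)\geq|\tilde f|\cos\varpi\quad\text{on the half-plane }|\theta-k\pi/2|<\pi/2 .\]
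The left side is a non-negative, non-trivial solution of a real Schr\"odinger equation, so it is positive by the strong maximum principle. Thus $|f|=|\tilde f|$ has no zero. Evaluation at $(1,0)$ is then an injective real linear form on $\mathcal E$, and $\dim\mathcal E=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model} i) and ii)]
By \eqref{eq:cone}, $u_\nu>0$ on both axes. If $\omega_1=\omega_2$, it is radial. This proves i).

Write $f_\nu=\varrho\ee^{\ii s}$ with $s$ continuous on the cover, and let $I(\nu)=\int_{\R^2}\varrho^2|\nabla s|^2$. For $0<\nu<1$ we have $0<I(\nu)\leq E(\nu)$. The function $\varrho\ee^{\ii s\nu'/\nu}$ satisfies \eqref{eq:mono} with $\nu'$ in place of $\nu$, so
\begin{equation}\label{eq:dil}
E(\nu')\leq E(\nu)+\bigl((\nu'/\nu)^2-1\bigr)I(\nu).
\end{equation}
With Lemma~\ref{lem:cont}, this shows that $E$ is continuous and strictly increasing. Multiplication by $\ee^{\ii\theta}$ sends the even sector of $\sh_1$ to the odd sector of $\sh_0$, whence $\eps(1)=2\omega_1$.

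Next, write $f=u_0(y)F(\sqrt{\omega_1}y_1,\sqrt{\omega_2}y_2)$. This linear change of variables preserves \eqref{eq:mono}, and we find
\[\eps(\nu)=\min_F\frac{\int(\omega_1|\partial_1F|^2+\omega_2|\partial_2F|^2)\ee^{-|z|^2}\dd z}{\int|F|^2\ee^{-|z|^2}\dd z}.\]
For $\omega_1=\omega_2=1$ the minimum is $2\nu$, attained only by multiples of $(z_1+\ii z_2)^\nu$. This gives the lower bound in \eqref{eq:eps} and its strictness. The same function, used as a trial state, gives the upper bound.
\end{proof}

The map $u\mapsto\ee^{-\ii\theta}\bar u$ intertwines $\sh_{1-\nu}$ with $\sh_\nu$ and exchanges the parities. So the lowest odd eigenvalue of $\sh_\nu$ is $E(1-\nu)$. For $\nu>0$ it is simple in the odd sector, with eigenfunction
\[\hat u_\nu=\ee^{-\ii\theta}\,\overline{u_{1-\nu}} .\]
In this formula we measure $\theta$ from a fixed eigenvector of $\Omega$, namely $\xi$ in the setting of Theorem~\ref{thm:main}. It follows that the ground state energy of $\sh_\nu$ is $E(\nu)$ for $\nu\leq\frac12$. It is simple for $\nu<\frac12$ and double for $\nu=\frac12$. By Lemma~\ref{lem:cont} and Fatou's lemma, $I$ is bounded from below near $\frac12$. Thus \eqref{eq:dil} also gives
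\begin{equation}\label{eq:D}
c\,(\tfrac12-\nu)\leq D(\nu)\leq C\,(\tfrac12-\nu)\qquad(0\leq\nu\leq\tfrac12).
\end{equation}

\begin{remark}\label{rem:q}
By \eqref{eq:cone}, $\ee^{\ii\theta}u_{1/2}(y)^2$ lies in the same closed quadrant as $y$. With the first axis along $\xi$, we get $q>0$ for $V_3=y_1^3$ and $-\ii q>0$ for $V_3=y_2^3$. So $q=0$ is a condition of codimension two on $V_3$.
\end{remark}

\subsection{A comparison principle}

In this paper, the branches of a multivalued function differ by constant factors of modulus one.

\begin{lemma}\label{lem:comp}
Let $\mathcal P$ be a positive multiple of $\Delta$ plus real lower order terms, on an open set $\mathcal D$. Let $w$ be multivalued and $Z>0$, both smooth near $\overline{\mathcal D}$. Suppose that $|\mathcal Pw|<-\mathcal PZ$ in $\mathcal D$, that $|w|\leq Z$ on $\partial\mathcal D$, and that $|w|/Z\to0$ at infinity if $\mathcal D$ is unbounded. Then $|w|\leq Z$ in $\mathcal D$.
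\end{lemma}

\begin{proof}
Otherwise $|w|/Z$ has an interior maximum $m>1$. For a suitable constant $\zeta$ of modulus one, $\re(\zeta w)-mZ$ has a local maximum equal to $0$ at that point. Its image under $\mathcal P$ is then $\leq0$ there, whereas it is at least $-|\mathcal Pw|-m\mathcal PZ>0$.
\end{proof}

We shall meet two operators $\cL$ which, in suitable coordinates $(t,\vartheta)$ with $t\geq0$, satisfy
\begin{equation}\label{eq:drift}
|\cL F+\partial_tF|\leq C\ee^{-2\delta t}\sum_{|\beta|\leq2}|\partial_{t,\vartheta}^\beta F|,\qquad\delta=\omega_1/2 .
\end{equation}
Let $\eps$ stay in a bounded set, let $0<\sigma\leq1$, and put
\[Z_\sigma=\ee^{\eps t}(\sigma-\ee^{-\delta t}).\]
By \eqref{eq:drift}, $(\cL+\eps)Z_\sigma=-\ee^{(\eps-\delta)t}(\delta+\cO(\ee^{-\delta t}))$. If $c(\vartheta)$ is bounded in $C^2$, then $(\cL+\eps)(\ee^{\eps t}c)=\cO(\ee^{(\eps-2\delta)t})$. So there is $t_0$ such that, for $t\geq t_0$,
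\begin{equation}\label{eq:barrier}
\tfrac\sigma2\ee^{\eps t}\leq Z_\sigma\leq\sigma\ee^{\eps t},\qquad
\bigl|(\cL+\eps)(\ee^{\eps t}c)\bigr|<-(\cL+\eps)Z_\sigma .
\end{equation}

\subsection{Behavior at infinity}

\begin{proposition}\label{prop:far}
Let $U$ be an eigenfunction of $\sh_\nu$ with eigenvalue $E(0)+\eps$, and let $W=\ee^{\ii\nu\theta}U/u_0$. Then
\[W^\infty(y)=\lim_{t\to+\infty}\ee^{-\eps t}\,W(\ee^{2t\Omega}y)\]
exists in the $C^\infty$ topology on the cover of $\R^2\setminus\{0\}$. If $U=u_\nu$, then $W^\infty$ has no zero, satisfies \eqref{eq:cone}, and is continuous in $\nu\in[0,1)$.
\end{proposition}

We put $B_U=\ee^{-\ii\nu\theta}W^\infty$, which is single valued. At an eigenvector $\xi$ we have $B_{u_\nu}(\xi)=B_\nu(\xi)$, so the proposition implies Theorem~\ref{thm:model} iii).

\begin{proof}
Let $\cL_0=\Delta-2\Omega y\cdot\nabla$. Then $(\cL_0+\eps)W=0$. Differentiating, we get
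\[(\cL_0+\eps_\beta)\partial^\beta W=0,\qquad\eps_\beta=\eps-2\beta_1\omega_1-2\beta_2\omega_2 .\]
Define $(t,\vartheta)$ by $y=\ee^{2t\Omega}\hat\vartheta$, where $\hat\vartheta=(\cos\vartheta,\sin\vartheta)$. Then $2\Omega y\cdot\nabla=\partial_t$. Since $(t,\vartheta)(y)=(s,0)+(t,\vartheta)(\ee^{-2s\Omega}y)$ for every $s$, the derivatives of order $k\geq1$ of $(t,\vartheta)$ are $\cO(\ee^{-2k\omega_1t})$. So $\cL_0$ satisfies \eqref{eq:drift}. Moreover,
\begin{equation}\label{eq:super}
(\cL_0+\eps_\beta)u_0^{-1}=(E(0)+\eps_\beta-|\Omega y|^2)u_0^{-1}<0\quad\text{for large }t,
\end{equation}
and $u_0\,\partial^\beta W\to0$ at infinity.

Apply Lemma~\ref{lem:comp} in $\{t>t_0\}$ to $\partial^\beta W$ and $Z=CZ_1+\eta u_0^{-1}$, where $Z_1$ is built with $\eps_\beta$ and $C$ is fixed by the values on $\{t=t_0\}$. Letting $\eta\to0$, we obtain
\[|\partial^\beta W|\leq C_\beta\,\ee^{\eps_\beta t}\qquad(t\geq0).\]
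It follows that
\[\partial_t\bigl(\ee^{-\eps t}W(\ee^{2t\Omega}y)\bigr)=\ee^{-\eps t}(\Delta W)(\ee^{2t\Omega}y)\]
is $\cO(\ee^{-4\omega_1t})$, locally uniformly in $y$ and with all its $y$-derivatives. This proves the convergence. For $U=u_\nu$, the constants are locally uniform in $\nu$ by Lemma~\ref{lem:cont}, which gives the continuity. Since $\ee^{2t\Omega}$ preserves the quadrants, \eqref{eq:cone} passes to the limit.

It remains to exclude zeros. Given $\vartheta_0$, choose $k$ such that $\vartheta_0$ lies in the interval $\mathcal I=\{|\vartheta-k\pi/2|<\pi/2\}$. The function $P=\re(\ee^{-\ii k\varpi}W)$ is positive for $\vartheta\in\mathcal I$. Take $\zeta\in C_c^\infty(\mathcal I;[0,1])$ with $\zeta(\vartheta_0)=1$, and consider
\[Q=\eta\bigl(\ee^{\eps t}\zeta(\vartheta)-Z_{1/2}\bigr)-P\qquad\text{on }\{t\geq t_0,\ \vartheta\in\overline{\mathcal I}\}.\]
For $t_0$ large, \eqref{eq:barrier} gives $(\cL_0+\eps)Q>0$. For $\eta>0$ small, $Q\leq0$ on the boundary. Also $u_0Q\to0$ at infinity. If $u_0Q$ had a positive maximum $m$, then $Q-mu_0^{-1}$ would have an interior maximum equal to $0$, while its image under $\cL_0+\eps$ is positive by \eqref{eq:super}. This is impossible, so $Q\leq0$. Hence $\ee^{-\eps t}P(t,\vartheta_0)\geq\eta/2$ and $W^\infty(\hat\vartheta_0)\neq0$. Finally, $W^\infty(\ee^{2t\Omega}y)=\ee^{\eps t}W^\infty(y)$.
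\end{proof}

\section{The single well operator}\label{sec:sw}

Each of our asymptotic statements holds as soon as every admissible sequence $(h,\nu)$ with $h\to0$ has a subsequence along which it holds. From now on we therefore assume that $\nu\to\nu_*$, and we extract subsequences freely. We put
\[n=1\ \text{ if }\nu_*<\tfrac12,\qquad n=2\ \text{ if }\nu_*=\tfrac12 .\]

Fix $Y\in C_c^\infty(\{d_r<S/8\})$ with $Y\geq0$ and $Y(x_r)>0$. The single well operator is $\sH_\ell=\sH+Y$. Let $\mu_j$ be its eigenvalues, and $\phi_{\ell,j}$ orthonormal eigenfunctions. The Agmon identity is not affected by the vector potential. So, for $j\leq n$ and every $\eta>0$,
\begin{equation}\label{eq:agmon}
\|\ee^{(1-\eta)d_\ell/h}\phi_{\ell,j}\|=\cO(1),\qquad
|\phi_{\ell,j}|+|\nabla\phi_{\ell,j}|=\cO(\ee^{-(d_\ell-\eta)/h}),
\end{equation}
the second estimate being locally uniform away from the poles (see \cite[Ch.~3]{He}).

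\subsection{Harmonic approximation}

We use the following standard lemma twice.

\begin{lemma}\label{lem:proj}
Let $\mathsf A\geq0$ be self-adjoint, and let $e_1,\dots,e_N\in[0,Ch]$ satisfy $\lambda_{N+1}(\mathsf A)\geq\max e_j+ch$. Suppose that, for some $\rho=o(h)$,
\[\|(\mathsf A-e_j)g_j\|=\cO(\rho),\qquad\langle g_j,g_k\rangle=\delta_{jk}+\cO(\rho^2/h^2).\]
Then the span of the first $N$ eigenfunctions has an orthonormal basis $g_j+\cO(\rho/h)$ in which the matrix of $\mathsf A$ has entries $\langle\mathsf Ag_k,g_j\rangle+\cO(\rho^2/h)$.
\end{lemma}

\begin{proof}
The spectral projector $\Pi$ of $[0,\max e_j+ch/2]$ has rank at most $N$. We have $\|(1-\Pi)g_j\|=\cO(\rho/h)$ and $\|\mathsf A(1-\Pi)g_j\|=\cO(\rho)$. Replacing $g_j$ by $\Pi g_j$ thus changes the Gram matrix by $\cO(\rho^2/h^2)$ and the matrix of $\mathsf A$ by $\cO(\rho^2/h)$. The latter matrix is $\cO(h)$, so orthonormalization changes it by $\cO(\rho^2/h)$.
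\end{proof}

\begin{lemma}\label{lem:harm}
For each fixed $k$, the numbers $\mu_k$, $\lambda_{2k-1}$ and $\lambda_{2k}$ equal $h\lambda_k(\sh_{\nu_*})+o(h)$. In particular $\lambda_{2n+1}\geq\mu_n+ch$.

Moreover, $\mu_j/h$, $j\leq n$, are the eigenvalues of a Hermitian $n\times n$ matrix $\sM$, with $\sM=E(\nu)+\cO(\sqrt h)$ if $n=1$, and
\begin{equation}\label{eq:M}
\sM=\begin{pmatrix}E(\nu)&\sqrt h\,\bar q\\ \sqrt h\,q&E(1-\nu)\end{pmatrix}+o(\sqrt h)\qquad\text{if }n=2 .
\end{equation}
There are orthonormal eigenvectors $z^j$ of $\sM$ such that, locally uniformly on $\R^2\setminus\{0\}$,
\[\sqrt h\,\phi_{\ell,j}(x_\ell+\sqrt h\,y)-z^j_1u_\nu(y)-z^j_2\hat u_\nu(y)\to0 .\]
The last term is absent if $n=1$.
\end{lemma}

\begin{proof}
Near $x_\ell$, the gauge factor $\ee^{-\ii\nu(\theta_r-\pi)}$ removes the second pole, and the same can be done near $x_r$. The IMS formula, with cut-offs at distance $h^{2/5}$ from the wells, compares $\sH_\ell$ with one copy of $h\sh_\nu$ and $\sH$ with two copies. The errors are $\cO(h^{6/5})$, exactly as in \cite{Si1}. The min-max principle and Lemma~\ref{lem:cont} give the first assertion.

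Now multiply $h^{-1/2}u_\nu((x-x_\ell)/\sqrt h)$, and the analogous function built on $\hat u_\nu$ if $n=2$, by the gauge factor and a fixed cut-off. Lemma~\ref{lem:proj} applies to these functions with $\rho=h^{3/2}$. The term of order $h^{3/2}$ in the matrix is the matrix of $V_3$. Its diagonal vanishes by parity, and $\langle V_3u_\nu,\hat u_\nu\rangle\to q$ if $n=2$. This gives $\sM$ and the convergence of the rescaled eigenfunctions in $L^2$. Elliptic regularity makes the convergence locally uniform.
\end{proof}

We may assume that the vectors $z^j$ converge, and that $z^1=1$ if $n=1$. The rescaled $\phi_{\ell,j}$ then converges to a ground state $U_j$ of $\sh_{\nu_*}$. The numbers $\eps_j=\mu_j/h-E(0)$ satisfy
\begin{equation}\label{eq:epsj}
\eps_1=\eps(\nu)+\cO(\sqrt h),\qquad\eps_2=\eps(1-\nu)+\cO(\sqrt h)\ \text{ if }n=2 .
\end{equation}

\subsection{The gradient flow}\label{ss:flow}

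In the rest of this section we put the origin at $x_\ell$, use the axes of Section~\ref{sec:model}, and write $d=d_\ell$. We recall some classical facts (\cite{HSj}, \cite[\S4.4]{He}). The function $d$ is smooth near $0$, with $d=\frac12\Omega x\cdot x+\cO(|x|^3)$. It is also smooth near each interior point of a minimal geodesic from $x_\ell$ to $x_r$, and such a geodesic is an integral curve of $2\nabla d$. Where $d$ is smooth, $|\nabla d|^2=V$. The union of the minimal geodesics and of their end points is the compact set $G=\{d_\ell+d_r=S\}$.

Let $\Phi_t$ be the flow of $-2\nabla d$. Let $\cU_\ell$ be the set of points $x\in\{d<S\}$ such that $d$ is smooth near the forward trajectory of $x$ and $\Phi_t(x)\to0$. This set is open and forward invariant, and it contains $G\setminus\{x_r\}$. The vector field is $-2\Omega x+\cO(|x|^2)$ near $0$. So Gronwall's lemma gives, on compact subsets of $\cU_\ell$ and for $t\geq0$,
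\begin{equation}\label{eq:flow}
C^{-1}|x|\ee^{-2\omega_2t}\leq|\Phi_t(x)|\leq C|x|\ee^{-2\omega_1t},\qquad|\partial_x^\beta\Phi_t(x)|\leq C_\beta\ee^{-\omega_1t}.
\end{equation}
Each trajectory solves a linear system $\dot x=-(2\Omega+R(t))x$ with $R$ integrable, and \eqref{eq:xi} follows from Levinson's theorem \cite[Ch.~3, \S8]{CL}.

The flux-free WKB amplitude
\[a(x)=a_\ell(x)=u_0(0)\exp\int_0^\infty\bigl(E(0)-\Delta d\bigr)(\Phi_t(x))\,\dd t\]
is smooth and positive on $\cU_\ell$, and it solves $2\nabla d\cdot\nabla a+(\Delta d-E(0))a=0$.

For $x\in\cU_\ell$ with $|x|\geq\sqrt h$, we define $t(x)\geq0$ and $\vartheta(x)$ by
\[\Phi_{t(x)}(x)=\sqrt h\,\hat\vartheta(x).\]
We let $\Xi(x)$ be the increment of $\Theta$ along the trajectory, from $\sqrt h\,\hat\vartheta(x)$ to $x$. On compact subsets of $\cU_\ell$ we have
\begin{equation}\label{eq:tder}
|\partial_x^\beta(t,\vartheta)|\leq Ch^{-|\beta|/2}\ee^{-\omega_1t}\quad(|\beta|=1,2),\qquad\sqrt h\leq C|x|\ee^{-2\omega_1t}.
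\end{equation}
Indeed, after the scaling $x=\sqrt h\,y$, the vector field converges smoothly to $-2\Omega y$, which is transversal to the unit circle. Near the circle $|x|=\sqrt h$, the derivatives of order $|\beta|$ of $(t,\vartheta)$ are therefore $\cO(h^{-|\beta|/2})$. The identity $(t,\vartheta)(x)=(s,0)+(t,\vartheta)(\Phi_s(x))$ and \eqref{eq:flow} then give \eqref{eq:tder}.

\subsection{Approximation of the eigenfunctions in the barrier}

\begin{proposition}\label{prop:transport}
Let $\cU\subset\cU_\ell$ be a forward invariant open neighborhood of $0$. Let $\phi$ solve $(\sH-\mu)\phi=0$ in $\cU\setminus\{0\}$, and suppose that:
\begin{enumerate}[\rm a)]
\item $\phi=\cO(\ee^{-(d-\eta)/h})$ locally uniformly on $\cU\setminus\{0\}$, for every $\eta>0$;
\item $\eps_h:=\mu/h-E(0)\to\eps$, and $\sqrt h\,\phi(\sqrt h\,y)\to U(y)$ locally uniformly on $\R^2\setminus\{0\}$, where $U$ is an eigenfunction of $\sh_{\nu_*}$ with eigenvalue $E(0)+\eps$.
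\end{enumerate}
Write $\phi=h^{-1/2}a\,\ee^{-d/h}p$. Then, locally uniformly on $\cU\setminus\{0\}$,
\[p=\ee^{\eps_ht}\bigl(\ee^{-\ii\nu\Xi}B_U(\hat\vartheta)+o(1)\bigr),\qquad h\nabla_\nu p=o(\ee^{\eps_ht}).\]
\end{proposition}

\begin{proof}
\emph{The equation.} Lift $\vartheta$ to $\R$. Let $\tilde\Theta$ be the branch of $\Theta$, shifted by a constant, which equals $\vartheta+\cO(\sqrt h)$ on $\{t=0\}$. Then $\tilde\Theta=\vartheta+\Xi+\cO(\sqrt h)$. By the eikonal and transport equations, $w=\ee^{\ii\nu\tilde\Theta}p$ solves
\[(\cL_h+\eps_h)w=0,\qquad\cL_hw=h\,a^{-1}\Delta(aw)-2\nabla d\cdot\nabla w .\]
We have $2\nabla d\cdot\nabla=\partial_t$. By \eqref{eq:tder}, $\cL_h$ satisfies \eqref{eq:drift} on compact subsets of $\cU$, uniformly in $h$. We compare $w$ with
\[F=\ee^{\eps_ht}\,\ee^{\ii\nu\vartheta}B_U(\hat\vartheta),\]
which has the same monodromy $\ee^{2\pi\ii\nu}$.

\emph{A barrier for the outer boundary.} Let $K\subset\cU$ be compact. Enlarging it, we may assume that it is a forward invariant neighborhood of $0$. Let $K'\subset\cU$ be a compact neighborhood of $K$. Choose $\zeta\in C_c^\infty(\cU)$, non-negative, zero near $K$ and positive on $\partial K'$. For $\eta_1>0$ small, the smooth function
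\[\Lambda=\int_0^\infty\zeta\circ\Phi_s\,\dd s+\eta_1d\]
satisfies $\max_K\Lambda<\Lambda_0<\min_{\partial K'}\Lambda$ for some $\Lambda_0$. On $K'$ we have $2\nabla d\cdot\nabla\Lambda=\zeta+2\eta_1V\geq c|x|^2$ and $|\nabla\Lambda|\leq C|x|$. So, for $\eta_2>0$ small and fixed, $Z'=\ee^{\eta_2(\Lambda-\Lambda_0)/h}$ satisfies
\[(\cL_h+\eps_h)Z'\leq\bigl(C-c|x|^2/h\bigr)Z' .\]
By \eqref{eq:tder}, this is negative on $K'\cap\{t\geq t_0\}$ if $t_0$ is large, independently of $h$.

\emph{Comparison.} Fix $\sigma\in(0,1]$ and build $Z_\sigma$ with $\eps_h$. Take $t_0$ so large that \eqref{eq:barrier} also holds with $c(\vartheta)=\ee^{\ii\nu\vartheta}B_U(\hat\vartheta)$, and that
\[|\ee^{-\eps t_0}W(\ee^{2t_0\Omega}\hat\vartheta)-W^\infty(\hat\vartheta)|\leq\sigma/4\quad\text{for all }\vartheta .\]
This is possible by Proposition~\ref{prop:far}. On $\{t=t_0\}$, assumption b) gives $w\to W(\ee^{2t_0\Omega}\hat\vartheta)$, uniformly for $\vartheta\in[0,2\pi]$. So $|w-F|\leq Z_\sigma$ there, for $h$ small. On $\partial K'$, $Z'$ is exponentially large, and a) gives $|w-F|\leq Z'$. Lemma~\ref{lem:comp} yields
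\[|w-F|\leq Z_\sigma+Z'\qquad\text{in }K'\cap\{t\geq t_0\}.\]
On $K$, the function $Z'$ is exponentially small, while $t=\cO(|\ln h|)$. As $\sigma$ is arbitrary, $w-F=o(\ee^{\eps_ht})$ locally uniformly on $\cU\setminus\{0\}$.

\emph{The gradient.} By \eqref{eq:tder}, $t$ and $\vartheta$ vary by $\cO(\sqrt h)$ on a disc of radius $h$ and center $x_0$. So $w(x_0+hz)-F(x_0)=o(\ee^{\eps_ht(x_0)})$ for $|z|\leq1$. In the variable $z$, the equation reads $\Delta_zw+\cO(1)\cdot\nabla_zw+\cO(h)w=0$. Interior elliptic estimates give $h\nabla w(x_0)=o(\ee^{\eps_ht(x_0)})$.
\end{proof}

The proposition applies to $\phi_{\ell,j}$ on $\cU=\cU_\ell\cap\{d<7S/8\}$. Near a geodesic it takes a simpler form.

\begin{lemma}\label{lem:geod}
In the setting of Proposition~\ref{prop:transport}, let $\gamma$ be a minimal geodesic, and let $s$ vary in a compact set whose image under $\gamma$ lies in $\cU$. Let $\eta_0=\omega_1/(8\omega_2)$. Uniformly for $|x-\gamma(s)|\leq h^{\frac12-\eta_0}$, we have $\ee^{\eps_ht(x)}=\cO(h^{-\eps_h/(4\omega)})$ and
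\[p(x)=h^{-\eps_h/(4\omega)}\Bigl(\ee^{\eps s}B_U(\xi)\exp\Bigl(-\ii\nu\int_{\gamma|_{(-\infty,s]}}\dd\Theta\Bigr)+o(1)\Bigr).\]
If $\gamma$ is slow, the same holds whenever $x-\gamma(s)\to0$.
\end{lemma}

\begin{proof}
At $x=\gamma(s)$ we have $\Phi_t(x)=\gamma(s-t)$. So \eqref{eq:xi} gives
\[t(x)=s+\frac1{2\omega}\ln\frac{|\xi|}{\sqrt h}+o(1),\qquad\hat\vartheta(x)\to\frac\xi{|\xi|},\]
and $\Xi(x)$ tends to the integral in the statement. Since $|\xi|^{\eps/(2\omega)}B_U(\xi/|\xi|)=B_U(\xi)$, the formula holds on $\gamma$. Away from $0$, \eqref{eq:flow} gives $\ee^{-\omega_1t}=\cO(h^{2\eta_0})$. By \eqref{eq:tder}, $t$, $\vartheta$ and $\Xi$ then vary by $o(1)$ over a distance $h^{\frac12-\eta_0}$.

Suppose now that $\gamma$ is slow. By \eqref{eq:flow}, $z(t)=\ee^{2\omega_1t}\Phi_t(x)$ solves $\dot z=-2(\Omega-\omega_1)z+\cO(\ee^{-2\omega_1t})$. So it converges, locally uniformly in $x$, to a continuous function of $x$. The limit equals $\ee^{2\omega_1s}\xi\neq0$ at $\gamma(s)$. In a fixed neighborhood of $\gamma(s)$, the quantities $t+(\ln h)/(4\omega_1)$, $\hat\vartheta$ and $\Xi$ thus converge uniformly to continuous functions.
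\end{proof}

\section{Quasi-modes for the double well operator}\label{sec:qm}

Put $\sR u=u\circ\Psi$ if $\Psi$ is the inversion, and $\sR u=\overline{u\circ\Psi}$ if $\Psi$ is the reflection. Up to a constant, $\Theta\circ\Psi$ equals $\Theta$ in the first case and $-\Theta$ in the second. So $\sR$ commutes with $\sH$. We put $\phi_{r,j}=\sR\phi_{\ell,j}$.

The following is a version of the interaction matrix of \cite{HSj}. It does not require $\mu_1$ and $\mu_2$ to be close. We state it for general quasi-modes, since we need a second choice in Subsection~\ref{ss:radial}.

\begin{proposition}\label{prop:matrix}
Let $\rho=\ee^{-(S/2+\eta)/h}$ with $\eta>0$, and let $\chi$ be a smooth function with values in $[0,1]$ and bounded gradient. Suppose that $\mu_1\leq\dots\leq\mu_n$ lie in $[0,Ch]$ and that $\lambda_{2n+1}\geq\mu_n+ch$. Suppose that the functions $\phi_{\ell,j}\in\mathrm{Dom}(\sH)$ and $r_j=(\sH-\mu_j)\phi_{\ell,j}$ satisfy
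\begin{gather*}
\langle\phi_{\ell,j},\phi_{\ell,k}\rangle=\delta_{jk}+\cO(\rho^2),\qquad\int|\phi_{\ell,j}\phi_{r,k}|=\cO(\rho),\\
\|r_j\|=\cO(\rho),\qquad\langle r_j,\phi_{\ell,k}\rangle=\cO(\rho^2),\qquad\chi r_j=(1-\chi)\sR r_j=0 .
\end{gather*}
Then $\lambda_1,\dots,\lambda_{2n}$ are within $\cO(\rho^2/h)$ of the eigenvalues of
\begin{equation}\label{eq:W}
\begin{pmatrix}\sE&J\\J^*&\sE\end{pmatrix},\qquad\sE=\diag(\mu_j),
\end{equation}
where
\begin{equation}\label{eq:J}
J_{jk}=h^2\int\nabla\chi\cdot\bigl(\phi_{\ell,j}\overline{\nabla_\nu\phi_{r,k}}-\overline{\phi_{r,k}}\,\nabla_\nu\phi_{\ell,j}\bigr)\dd x .
\end{equation}
\end{proposition}

\begin{proof}
We introduce
\[g_{\ell,j}=\phi_{\ell,j}-\sum_k\langle\phi_{\ell,j},(1-\chi)\phi_{r,k}\rangle\phi_{r,k},\qquad
g_{r,k}=\phi_{r,k}-\sum_j\langle\phi_{r,k},\chi\phi_{\ell,j}\rangle\phi_{\ell,j}.\]
The coefficients are $\cO(\rho)$. These $2n$ functions have residuals $\cO(\rho)$ and are orthonormal up to $\cO(\rho^2)$. The diagonal blocks of the matrix of $\sH$ are $\sE+\cO(\rho^2)$. Modulo $\cO(\rho^2)$, we have
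\[\langle\sH g_{\ell,j},g_{r,k}\rangle=\langle\sH\phi_{\ell,j},\phi_{r,k}\rangle-\mu_k\langle\phi_{\ell,j},(1-\chi)\phi_{r,k}\rangle-\mu_j\langle\chi\phi_{\ell,j},\phi_{r,k}\rangle .\]
By the support conditions, the right side equals $\langle\chi\phi_{\ell,j},\sH\phi_{r,k}\rangle-\langle\sH\phi_{\ell,j},\chi\phi_{r,k}\rangle$. Expressing both terms with the quadratic form, we find $J_{jk}$. Lemma~\ref{lem:proj} concludes the proof.
\end{proof}

Let $\chi_0:\R\to[0,1]$ be smooth and non-increasing from $1$ to $0$, with $\chi_0'$ supported in a small interval around $S/2$. The function $\chi_0(d_\ell)$ is smooth near $G$. So we can choose $\chi$ equal to $\chi_0(d_\ell)$ near $G$, to $1$ on $\{d_\ell\leq S/4\}$, and to $0$ on $\{d_\ell\geq3S/4\}$. For the eigenfunctions of $\sH_\ell$ we have $r_j=-Y\phi_{\ell,j}$, which is supported in $\{d_\ell>7S/8\}$. By \eqref{eq:agmon} and Lemma~\ref{lem:harm}, Proposition~\ref{prop:matrix} applies with $\rho=\ee^{-3S/(4h)}$.

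By \eqref{eq:agmon}, $\|J\|=\cO(\ee^{-(S-\eta)/h})$ for every $\eta>0$. If $n=2$ and $\mu_2>\mu_1$, the entries of \eqref{eq:W} that couple $\mu_1$ with $\mu_2$ move the eigenvalues by $\cO(\|J\|^2/(\mu_2-\mu_1))$, as long as $\|J\|=o(\mu_2-\mu_1)$. Hence
\begin{equation}\label{eq:split}
\lambda_2-\lambda_1=2|J_{11}|+\cO(\ee^{-5S/(4h)})\qquad\text{if }n=1\text{ or }\mu_2-\mu_1\geq ch^{3/2}.
\end{equation}

\section{Interaction between the wells}\label{sec:int}

\subsection{An integral formula}

Let $p_{\ell,j}$ and $t_\ell$ be the functions $p$ and $t$ of Proposition~\ref{prop:transport} for $\phi_{\ell,j}$. Put $p_{r,j}=\sR p_{\ell,j}$, $t_r=t_\ell\circ\Psi$ and $a_r=a_\ell\circ\Psi$. Let $\cN$ be a small compact neighborhood of $G\cap\{d_\ell\in\operatorname{supp}\chi_0'\}$. On $G\cap\cN$ we have $\nabla d_r=-\nabla d_\ell$, so
\[\dd\fm_h=2|\chi_0'(d_\ell)|\,\nabla d_\ell\cdot\nabla(d_\ell-d_r)\,a_\ell a_r\,\ee^{-(d_\ell+d_r)/h}\,\dd x\]
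is a positive measure on $\cN$. Near a minimal geodesic, $d_\ell+d_r-S$ is bounded by a constant times the squared distance to it. Therefore $\fm_h(\cN)\geq c\sqrt h\,\ee^{-S/h}$.

On $\operatorname{supp}\nabla\chi\setminus\cN$ we have $d_\ell+d_r\geq S+2\eta$ for some $\eta>0$, and we use \eqref{eq:agmon}. On $\cN$ we insert Proposition~\ref{prop:transport} into \eqref{eq:J}. This gives, with no assumption on the geodesics,
\begin{equation}\label{eq:Jint}
J_{jk}=-\frac12\int_\cN\Bigl(p_{\ell,j}\overline{p_{r,k}}+o\bigl(\ee^{\eps_jt_\ell+\eps_kt_r}\bigr)\Bigr)\dd\fm_h+\cO(\ee^{-(S+\eta)/h}).
\end{equation}
For $\nu=0$ we have $\eps_1=\cO(\sqrt h)$ and $B_{u_0}=1$, so $p_{\ell,1}=1+o(1)$. By \eqref{eq:split},
\begin{equation}\label{eq:Delta0}
\Delta_0(h)=(1+o(1))\,\fm_h(\cN).
\end{equation}

\subsection{The contribution of one geodesic}

Let $\gamma$ be a minimal geodesic, and let $\xi^*,\omega^*$ be the data of $\gamma^*$. We apply Lemma~\ref{lem:geod} to $\gamma$ at time $s$ and to $\gamma^*$ at time $-s$. The factors $\ee^{\pm\eps s}$ cancel. For both types of symmetry, the two phases combine into the increment of $\Theta$ along the whole of $\gamma$. Within distance $h^{\frac12-\eta_0}$ of $\gamma$ in $\cN$, we obtain
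\begin{equation}\label{eq:pp}
p_{\ell,j}\overline{p_{r,k}}=h^{-\frac{\eps_j}{4\omega}-\frac{\eps_k}{4\omega^*}}\Bigl(\ee^{-\ii\nu\varphi(\gamma)}B_{U_j}(\xi)\,B_{U_k}(\xi^*)^\sharp+o(1)\Bigr).
\end{equation}
Here $\sharp$ is complex conjugation if $\Psi$ is the inversion, and the identity if $\Psi$ is the reflection. If $\gamma$ and $\gamma^*$ are slow, \eqref{eq:pp} holds within any distance $o(1)$ of $\gamma$.

The integrand of \eqref{eq:Jint} is bounded by a negative power of $h$. If $\gamma$ is non-degenerate and $\operatorname{supp}\chi_0'$ is small, then $d_\ell+d_r-S\geq c\dist(\cdot,\gamma)^2$ near $\gamma\cap\cN$. The nearby points at distance more than $h^{\frac12-\eta_0}$ from $\gamma$ then contribute $\cO(h^\infty\ee^{-S/h})$. In all cases, the points at a fixed distance from $G$ contribute $\cO(\ee^{-(S+\eta)/h})$ for some $\eta>0$.

Under the hypotheses of Theorem~\ref{thm:main} we have $\gamma^*=\gamma$. Combining \eqref{eq:Jint}, \eqref{eq:Delta0} and \eqref{eq:pp}, we get
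\begin{equation}\label{eq:Jone}
J_{jk}=-\tfrac12\,\Delta_0(h)\,h^{-\frac{\eps_j+\eps_k}{4\omega}}\Bigl(\ee^{-\ii\nu\varphi(\gamma)}B_{U_j}(\xi)\,B_{U_k}(\xi)^\sharp+o(1)\Bigr).
\end{equation}

Finally, for a non-degenerate geodesic, Laplace's method in the normal variable shows that the $\fm_h$-measure of a thin neighborhood of $\gamma$ is equivalent to $\sqrt h\,\ee^{-S/h}$ times a constant. This constant is the mean of $4\sqrt{2\pi V}a_\ell a_r(\partial_n^2(d_\ell+d_r))^{-1/2}$ along $\gamma$, for the probability measure $|\chi_0'(d_\ell)|\,\dd d_\ell$. As $\operatorname{supp}\chi_0'$ shrinks to $S/2$, it tends to
\begin{equation}\label{eq:A}
A(\gamma)=4\sqrt{2\pi}\,\Bigl(\frac{\sqrt V\,a_\ell\,a_r}{\sqrt{\partial_n^2(d_\ell+d_r)}}\Bigr)(\gamma(0)).
\end{equation}

\subsection{Proofs of Theorem~\ref{thm:main} i) and Theorem~\ref{thm:several}}

Suppose that $(\frac12-\nu)/\sqrt h\to+\infty$. If $n=2$, then \eqref{eq:D} and \eqref{eq:M} give $\mu_2-\mu_1\geq h^{3/2}$ and, after a choice of phase, $z^1\to(1,0)$. So for both values of $n$, formula \eqref{eq:split} holds and $U_1=u_{\nu_*}$. By \eqref{eq:epsj}, $h^{\eps_1}=(1+o(1))h^{\eps(\nu)}$. By Theorem~\ref{thm:model}, $B_\nu\to B_{\nu_*}>0$.

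Theorem~\ref{thm:main} i) now follows from \eqref{eq:Jone}.

For Theorem~\ref{thm:several} i), note that distinct minimal geodesics are disjoint, being integral curves of $2\nabla d_\ell$. We add their contributions to \eqref{eq:Jint}, using \eqref{eq:pp} and Laplace's method. The eigenvalues do not depend on $\chi_0$, so we may then let $\operatorname{supp}\chi_0'$ shrink. This produces the constants \eqref{eq:A}.

For Theorem~\ref{thm:several} ii), \eqref{eq:flow} gives, on $\cN$,
\[c\,h^{-\eps(\nu)/(2\omega_2)}\leq\ee^{\eps_1(t_\ell+t_r)}\leq C\,h^{-\eps(\nu)/(2\omega_1)} .\]
The upper bound follows from \eqref{eq:Jint} and \eqref{eq:Delta0}. The lower bound is contained in Theorem~\ref{thm:main} i) if $\gamma$ is slow.

Otherwise $\omega_1<\omega_2$, and we may choose the axes so that $\gamma$ leaves the well in the direction $\theta=\pi/2$. Along the flow $\Phi_t$,
\[\dot\theta=-(\omega_2-\omega_1)\sin2\theta+\cO(|x|).\]
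For small $\eta>0$, the sector $-\eta<\theta<\pi+\eta$ is thus forward invariant inside a small sublevel set of $d_\ell$. It follows that $\vartheta\in(-\eta,\pi+\eta)$ on a thin neighborhood of $\gamma\cap\cN$, independent of $h$.

On this neighborhood, $w=\ee^{\ii\nu\tilde\Theta}p_{\ell,1}$ equals $\ee^{\eps_1t_\ell}(W^\infty(\hat\vartheta)+o(1))$, and $p_{\ell,1}\overline{p_{r,1}}$ is $w\,\overline{\sR w}$ times a constant of modulus one. By Proposition~\ref{prop:far}, the modulus of this product is at least $c\,\ee^{\eps_1(t_\ell+t_r)}$. By \eqref{eq:cone}, its argument stays in an interval whose length exceeds $2\pi\nu_*$ by as little as we wish. Since $2\pi\nu_*<\pi$, the modulus of the integral in \eqref{eq:Jint} is at least a constant times the integral of the modulus. This proves the lower bound. \qed

\section{Near half-integer flux}\label{sec:half}

\subsection{General wells}

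We prove Theorem~\ref{thm:main} ii) and iii). If $\nu_*<\frac12$, then ii) follows from i). So let $\nu_*=\frac12$. Since $\theta$ is measured from $\xi$, we have $B_{\hat u_{1/2}}(\xi)=B_{1/2}(\xi)$. With
\begin{equation}\label{eq:b}
b_j=|z^j_1+z^j_2|\qquad(j=1,2),
\end{equation}
we get $|B_{U_j}(\xi)|=(b_j+o(1))B_{1/2}(\xi)$. The vectors $z^1,z^2$ are orthonormal, so $|b|^2=2$.

If $q\neq0$, the eigenvalues of the explicit matrix in \eqref{eq:M} are separated by $\sqrt{D(\nu)^2+4h|q|^2}\geq2\sqrt h|q|$. So \eqref{eq:split} applies, and the remainder in \eqref{eq:M} changes the ground state projector by $o(1)$. The number $b_1^2$ is the sum of the four entries of this projector, that is,
\[b_1^2=1-\frac{2\sqrt h\,\re q}{\sqrt{D(\nu)^2+4h|q|^2}}+o(1).\]
By \eqref{eq:Jone} and \eqref{eq:epsj}, $2|J_{11}|=(b_1^2+o(1))\tau$. This proves ii).

If $(\frac12-\nu)\ln h\to0$, then \eqref{eq:D} and \eqref{eq:epsj} give $h^{\eps_j}=(1+o(1))h^{\eps(\nu)}$ for $j=1,2$. We multiply the four basis vectors by suitable phases, which does not change $\sE$. Formula \eqref{eq:Jone} becomes $J=-\frac12\tau\,bb^T+o(\tau)$. Up to $o(\tau)$, the matrix \eqref{eq:W} is then unitarily equivalent to the direct sum of the two matrices $\sE\pm\frac12\tau\,bb^T$. These differ by a non-negative matrix of rank one, so their eigenvalues interlace. Hence $(\lambda_2-\lambda_1)+(\lambda_4-\lambda_3)$ is, up to $o(\tau)$, the difference $\tau|b|^2$ of their traces. This proves iii). \qed

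\subsection{Radial wells}\label{ss:radial}

We prove Theorem~\ref{thm:radial}, taking $\Psi(x)=-x$. Let $v_0=|v(0)|$ and $d(r)=\int_0^r\sqrt{v-v(0)}$.

\subsubsection*{The constants} A path between the wells must leave the disc of radius $L/2$ around $x_\ell$ and enter the one around $x_r$. So the segment is the only minimal geodesic. At its midpoint, $\partial_n^2(d_\ell+d_r)=4\sqrt{v_0}/L$. Integrating $\dot r=2d'(r)$ gives $|\xi|=\xi_0$. Solving the transport equation gives $a(L/2)^2=2\omega^2\xi_0^2/(\pi L\sqrt{v_0})$. By \eqref{eq:A} and \eqref{eq:iso},
\begin{equation}\label{eq:Crad}
A(\gamma)=2\sqrt{2\pi L}\,v_0^{1/4}a(L/2)^2,\qquad A(\gamma)B_\nu(\xi)^2=C(\nu).
\end{equation}
If $\nu_*<\frac12$, Theorem~\ref{thm:main} i) gives the formula for $\lambda_2-\lambda_1$. Lemma~\ref{lem:harm} gives $\lambda_3-\lambda_2=(1+o(1))2\omega h(1-2\nu)$, which is the second formula in this case. From now on $\nu_*=\frac12$.

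\subsubsection*{The quasi-modes} For $0<s<1$, let $\mu(s)$ be the ground state energy of
\[-h^2(\partial_r^2+r^{-1}\partial_r)+h^2s^2r^{-2}+v-v(0)\quad\text{in }L^2(\R_+,r\,\dd r).\]
Put $\nu_1=\nu$, $\nu_2=\nu-1$ and $\mu_j=\mu(|\nu_j|)$, and let $\psi_j$ be the corresponding positive normalized ground states. They describe the two lowest states of the operator with one well and one pole, to which \eqref{eq:agmon} and the proof of Lemma~\ref{lem:harm} apply. In particular $\mu(s)/h=2\omega(1+s)+\cO(\sqrt h)$. Moreover, $\mu(s)$ is concave in $s^2$, as an infimum of affine functions. When concave functions converge to a $C^1$ function, their difference quotients converge locally uniformly. Therefore
\begin{equation}\label{eq:g}
g:=\mu_2-\mu_1=(1+o(1))\,2\omega h(1-2\nu).
\end{equation}

Fix a small $l>0$. Let $\chi_\ell(x_1)$ be a cut-off equal to $1$ for $x_1\leq l$ and to $0$ for $x_1\geq L/2-r_0$. As in \cite{HK}, we use the quasi-modes
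\[\phi_{\ell,j}=(2\pi)^{-1/2}\chi_\ell(x_1)\,\psi_j(|x-x_\ell|)\,\ee^{\ii\nu_j\theta_\ell}\,\ee^{-\ii\nu(\Theta-\pi)},\qquad\theta_r\in(0,2\pi).\]
Let $\chi(x_1)$ decrease from $1$ to $0$, with $\chi'$ even and supported in $(-l,l)$. The residuals $r_j$ are supported in $\{x_1\geq l\}$, where $d(|x-x_\ell|)\geq S/2+l\sqrt{v_0}$. So Proposition~\ref{prop:matrix} applies with some $\eta>0$.

\subsubsection*{The interaction matrix} For $r\geq r_0$ we have $\psi_j(r)=N_jK_{\nu_j}(\sk_jr)$, where $K$ is the modified Bessel function, $N_j>0$ and $\sk_j=h^{-1}\sqrt{v_0-\mu_j}$. We shift the contour by $\ii\theta$ in the formula $K_m(z)=\frac12\int_\R\ee^{-z\cosh s+ms}\dd s$. For $(X_1,X_2)=(r\cos\theta,r\sin\theta)$ with $|\theta|<\pi/2$, this gives
\[K_{\nu_j}(\sk_jr)\,\ee^{\ii\nu_j\theta}=\int_\R\ee^{\ii\zeta X_2}\,\frac{\ee^{-\Lambda_jX_1+\nu_js_j}}{2\Lambda_j}\,\dd\zeta,\qquad\Lambda_j=\sqrt{\sk_j^2+\zeta^2},\quad\sinh s_j=\frac{\zeta}{\sk_j}.\]
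In the strip $|x_1|<l$, the branch of $\Theta$ with $|\theta_\ell|<\pi/2$ is even, so the gauge factors cancel in \eqref{eq:J}. Plancherel's formula in $x_2$ yields
\[J_{jk}=h^2N_jN_k\iint\chi'(x_1)\,\frac{\Lambda_j+\Lambda_k}{4\Lambda_j\Lambda_k}\,\ee^{-\Lambda_j(\frac L2+x_1)-\Lambda_k(\frac L2-x_1)+\nu_js_j-\nu_ks_k}\,\dd\zeta\,\dd x_1 .\]
Thus $J$ is real and symmetric, with negative entries. We write $J_{jj}=-m_j$ and $J_{12}=-m$.

We have $\sk_1-\sk_2=\cO(g/h)$ and $g/h\to0$. Replacing $\sk_2$ by $\sk_1$ thus changes the integrand by a factor $1+\cO(g/h)$, uniformly. It follows that
\[m_j=h^2N_j^2K_0(\sk_jL),\qquad m^2=m_1m_2\,\frac{K_1(\sk_1L)^2}{K_0(\sk_1L)^2}\,\bigl(1+\cO(g/h)\bigr).\]
The expansion $K_s(z)=\sqrt{\pi/(2z)}\,\ee^{-z}\bigl(1+\frac{4s^2-1}{8z}+\cO(z^{-2})\bigr)$ gives
\begin{equation}\label{eq:m}
m^2=m_1m_2\Bigl(1+\frac{h}{L\sqrt{v_0}}+\cO(h^2+g/h)\Bigr),
\end{equation}
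as well as
\[2m_j=(1+o(1))\sqrt{2L/\pi}\;v_0^{1/4}\,h^{3/2}\,\psi_j(L/2)^2 .\]
Proposition~\ref{prop:transport} and Lemma~\ref{lem:geod}, applied in the disc $|x-x_\ell|<L/2+l$, show that
\[\psi_j(L/2)^2=(1+o(1))\,2\pi\,a(L/2)^2B_{|\nu_j|}(\xi)^2\,h^{-1-|\nu_j|}\,\ee^{-S/h}.\]
By \eqref{eq:Crad}, we conclude that
\begin{equation}\label{eq:mj}
2m_1=(1+o(1))\,T_\nu,\qquad2m_2=(1+o(1))\,T_{1-\nu}.
\end{equation}

\subsubsection*{The eigenvalues} The matrix \eqref{eq:W} is unitarily equivalent to the direct sum of $\sE+J$ and $\sE-J$. The error $\cO(\rho^2/h)$ in Proposition~\ref{prop:matrix} is $o(hT_\nu)$. Along a subsequence, one of the following two cases occurs.

\emph{First case: $g/T_\nu\to+\infty$.} Then $\|J\|=o(g)$. Indeed, either $(1-2\nu)|\ln h|\leq1$ and $T_{1-\nu}=\cO(T_\nu)$, or $g\geq ch/|\ln h|$ while $J$ is exponentially small. The lower eigenvalues of $\sE\pm J$ are $\mu_1\mp m_1+\cO(m^2/g)$, and $m^2/g=o(m_1)$ by \eqref{eq:m}. So $\lambda_2-\lambda_1=(1+o(1))T_\nu$ and $\lambda_3-\lambda_2=(1+o(1))g$. In view of \eqref{eq:g}, these are the stated formulas.

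\emph{Second case: $g=\cO(T_\nu)$.} Then $1-2\nu$ is exponentially small. By \eqref{eq:m} and \eqref{eq:mj}, each of $2m_1$, $2m_2$ and $2m$ is equivalent to $T_\nu$. Put
\[Q_\pm(s)=\sqrt{(s\pm(m_2-m_1))^2+4m^2},\qquad Q=\tfrac12(Q_++Q_-).\]
The eigenvalues of $\sE+J$ are $\mu_1+\frac12(g-m_1-m_2\pm Q_-(g))$, and those of $\sE-J$ are $\mu_1+\frac12(g+m_1+m_2\pm Q_+(g))$. List them in the following order: the lower one of $\sE+J$, the lower one of $\sE-J$, the upper one of $\sE+J$, the upper one of $\sE-J$.

Since $|Q_+-Q_-|\leq2|m_2-m_1|=o(T_\nu)$, the first and third consecutive differences are $(1+o(1))T_\nu$. The second one is $Q(g)-m_1-m_2$. By \eqref{eq:m},
\[Q(0)-m_1-m_2=\frac{4(m^2-m_1m_2)}{Q(0)+m_1+m_2}=(1+o(1))\frac{h\,T_\nu}{2L\sqrt{v_0}} .\]
Furthermore $Q'(0)=0$, and $Q''(s)=(1+o(1))T_\nu^2(s^2+T_\nu^2)^{-3/2}$ uniformly in $s$. Integrating twice, we get
\[Q(g)-Q(0)=(1+o(1))\Bigl(\sqrt{g^2+T_\nu^2}-T_\nu\Bigr).\]
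All three differences are positive, so our list is increasing. With \eqref{eq:g}, we obtain the two formulas of Theorem~\ref{thm:radial}. This case includes $\nu=\frac12$. There $\lambda_4-\lambda_3=(1+o(1))T_{1/2}$ and $\lambda_5-\lambda_4\geq ch$, so the four lowest eigenvalues are simple. \qed

\begin{thebibliography}{99}

\bibitem{AB} Y. Aharonov, D. Bohm. Significance of electromagnetic potentials in the quantum theory. \emph{Phys. Rev.} 115 (1959), 485--491.

\bibitem{BHR} V. Bonnaillie-No\"el, F. H\'erau, N. Raymond. Semiclassical tunneling and magnetic flux effects on the circle. \emph{J. Spectr. Theory} 7 (2017), 771--796.

\bibitem{B+} K. Buck, C.~L. Fefferman, J. G\'omez-Serrano, A. Hayat, J. Shapiro, M.~I. Weinstein. Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant. arXiv:2609.21078.

\bibitem{CL} E.~A. Coddington, N. Levinson. \emph{Theory of Ordinary Differential Equations}. McGraw-Hill, 1955.

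\bibitem{FSW} C.~L. Fefferman, J. Shapiro, M.~I. Weinstein. Lower bound on quantum tunneling for strong magnetic fields. \emph{SIAM J. Math. Anal.} 54 (2022), 1105--1130.

\bibitem{FGMR} S. Fournais, Y. Guedes Bonthonneau, L. Morin, N. Raymond. Tunneling between magnetic wells in two dimensions. arXiv:2502.17290.

\bibitem{GMR} Y. Guedes Bonthonneau, L. Morin, N. Raymond. Tunneling effect in some singular wells. arXiv:2611.20764.

\bibitem{H1} B. Helffer. Effet d'Aharonov--Bohm sur un \'etat born\'e de l'\'equation de Schr\"odinger. \emph{Comm. Math. Phys.} 119 (1988), 315--329.

\bibitem{He} B. Helffer. \emph{Semi-Classical Analysis for the Schr\"odinger Operator and Applications}. Lecture Notes in Math. 1336, Springer, 1988.

\bibitem{HHN} B. Helffer, T. Hoffmann-Ostenhof, N. Nadirashvili. Periodic Schr\"odinger operators and Aharonov--Bohm Hamiltonians. \emph{Mosc. Math. J.} 3 (2003), 45--61.

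\bibitem{HK} B. Helffer, A. Kachmar. Quantum tunneling and the Aharonov--Bohm effect. arXiv:2407.16524.

\bibitem{HK2} B. Helffer, A. Kachmar. Quantum tunneling in deep potential wells and strong magnetic field revisited. \emph{Pure Appl. Anal.} 6 (2024), 319--352.

\bibitem{HKN} B. Helffer, A. Kachmar, F. Nicoleau. Spectral asymptotics of a singular harmonic oscillator with Aharonov--Bohm flux. arXiv:2609.28076.

\bibitem{HSj} B. Helffer, J. Sj\"ostrand. Multiple wells in the semi-classical limit I. \emph{Comm. Partial Differential Equations} 9 (1984), 337--408.

\bibitem{MR} A. Martinez, M. Rouleux. Effet tunnel entre puits d\'eg\'en\'er\'es. \emph{Comm. Partial Differential Equations} 13 (1988), 1157--1187.

\bibitem{Mo} L. Morin. Tunneling effect between radial electric wells in a homogeneous magnetic field. arXiv:2309.15713.

\bibitem{Si1} B. Simon. Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions. \emph{Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.

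\bibitem{Si2} B. Simon. Semiclassical analysis of low lying eigenvalues. II. Tunneling. \emph{Ann. of Math.} 120 (1984), 89--118.

\end{thebibliography}

\end{document}
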